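# Loss of Unitarity for the Schrödinger Equation with a Rough Magnetic Potential

Claude

*Autonomous unpublished manuscript*

## 1 - Introduction

The standard existence theorems for time dependent Schrödinger operators ask the coefficients to have one derivative, or bounded variation, in time [1, 11, 12, 14]. For a magnetic potential that is only continuous, it has remained open, to our knowledge, how much regularity is needed for a unitary evolution. This note gives the exact answer on the torus, in terms of moduli of continuity. Half a derivative in time is enough, and so is one derivative in space. Just below both thresholds, a solution can lose all of its mass in finite time.

We work on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, $d\ge2$, with normalized measure, and write $D=-i\nabla$. The equation is

$$i\partial_t\psi=(D-A)^2\psi .\tag{1.1}$$

Our standing assumption is:

**(A1)** The potential $A:\mathbb R\times\mathbb T^d\to\mathbb R^d$ is bounded and measurable, and $\operatorname{div}_xA=0$.

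The operators $(D-A(t))^2$ are then self-adjoint, all with the same domain $H^2$. A *weak solution* on a time interval $I$ is a function $\psi\in L^\infty(I;L^2)$ such that

$$i\partial_t\psi=D^2\psi-2D\cdot(A\psi)+|A|^2\psi\tag{1.2}$$

in the sense of distributions. Its Fourier coefficients are Lipschitz functions of time. We always take the weakly continuous representative, so that the initial condition

$$\psi(s)=\bar\psi\in L^2\tag{1.3}$$

is meaningful.

A weak solution always exists. Indeed, projecting (1.2) on the frequencies $|\xi|\le n$ gives a linear O.D.E. with Hermitian matrix, which conserves the $L^2$ norm. By Ascoli's theorem applied to the Fourier coefficients, a subsequence converges to a weak solution of (1.2)-(1.3) satisfying

$$\|\psi(t)\|\le\|\bar\psi\|\qquad\text{for all }t\in\mathbb R.\tag{1.4}$$

The issue is whether this solution is unique, and whether (1.4) is an equality. Besides the results quoted above, this is known when $A$ is Lipschitz in $x$, by Friedrichs' commutator lemma, as for transport equations [10].

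By a *modulus* we mean a function $\omega:(0,\infty)\to(0,\infty)$ such that, for some $\gamma\in(0,1]$,

$$\omega(r)/r\ \text{ is nonincreasing},\qquad \omega(r)/r^\gamma\ \text{ is nondecreasing}.\tag{1.5}$$

It is *Osgood* if $\int_0^1dr/\omega(r)=\infty$. Given two moduli, consider the conditions:

**(A2)** $|A(t,x)-A(t,y)|\le M\,\omega_1(|x-y|)$ for all $t,x,y$.

**(A3)** $|A(t,x)-A(s,x)|\le M\,\omega_2(|t-s|^{1/2})$ for all $t,s,x$.

**Theorem 1.** *Assume that neither $\omega_1$ nor $\omega_2$ is Osgood, and let $\varepsilon>0$. There exist $T\in(0,\varepsilon)$ and a potential $A$ with the following properties.*

*(i) $A$ satisfies (A1)-(A3) with $M=\varepsilon$, and $|A|\le\varepsilon$. It is smooth for $t\ne T$ and vanishes for $t\notin(0,T)$.*

*(ii) For some datum $\bar\psi$ at $s=0$, the only weak solution on $[0,\infty)$ satisfies*

$$\|\psi(t)\|=1\quad\text{for }t<T,\qquad\quad\psi(t)=0\quad\text{for }t\ge T.$$

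*(iii) There are smooth potentials $A^n\to A$, converging uniformly and obeying the same bounds, whose solutions with datum $\bar\psi$ have no strongly convergent subsequence at time $T$.*

Thus no unitary propagator exists. Moreover, $\overline{\psi(T-t)}$ solves (1.1) with potential $-A(T-t)$. This is a nonzero solution with zero initial data, so uniqueness fails as well.

**Theorem 2.** *Let (A1) hold, together with **either** (A2) for an Osgood modulus $\omega_1$, **or** (A3) for an Osgood modulus $\omega_2$. Then (1.2)-(1.3) has a unique weak solution, forward and backward in time. It is strongly continuous in $L^2$, and the solution operators are unitary.*

*If $A^n$ are uniformly bounded potentials satisfying (A1), with $A^n\to A$ in $L^1_{\rm loc}$, then any corresponding solutions obeying (1.4) converge strongly in $L^2$ at every time.*

The two theorems are complementary. In the Hölder scale, with $\alpha,\beta\in(0,1]$, the problem is well posed for all potentials of class $C^\alpha$ in space and $C^\beta$ in time if and only if

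$$\alpha=1\qquad\text{or}\qquad\beta\ge 1/2 .$$

When $\beta\ge1/2$, no regularity in $x$ is needed. Taking $\omega_1=\omega_2\sim r\log^2(1/r)$ in Theorem 1 gives one counterexample for all $\alpha<1$ and $\beta<1/2$ at once.

The counterexample joins infinitely many rescaled steps, each carrying the solution to a finer scale. This technique was developed for transport problems by Aizenman [2], Bressan [5] and Depauw [9]. Each of our steps is a resonant two-level transition, as in Rabi [13]. Resonant coefficients were used for hyperbolic equations in [7], and to produce growth of Sobolev norms for Schrödinger equations in [4].

The proof of Theorem 2 uses a dyadic flux estimate of the kind found in [6]. Under (A3) the decomposition is made in the time frequency. Osgood conditions are known to give uniqueness for continuity equations [3] and for backward parabolic equations [8].

## 2 - A counterexample

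It suffices to treat $d=2$, since all functions can be taken independent of the other variables. The modulus $\omega=\min\{\omega_1,\omega_2\}$ is not Osgood, because $1/\omega\le1/\omega_1+1/\omega_2$.

**1. The potential.** Define lattice vectors by

$$k_0=(1,0),\qquad q_j=k_j^\perp,\qquad k_{j+1}=k_j+q_j,$$

where $\perp$ denotes rotation by a right angle. Then $\lambda_j:=|k_j|=2^{j/2}$. For a small constant $\kappa>0$, set

$$a_j=\kappa\,\omega(1/\lambda_j)\le1,\qquad\quad\tau_j=\frac1{\lambda_ja_j}.$$

Since $\omega$ is nondecreasing,

$$\tau_j\le\frac C\kappa\int_{1/\lambda_{j+1}}^{1/\lambda_j}\frac{dr}{\omega(r)} .$$

Hence $\sum\tau_j<\infty$. Choose $J$ so that $T:=\sum_{j\ge J}\tau_j<\varepsilon$, and put $t_J=0$, $t_{j+1}=t_j+\tau_j$.

Fix $h\in C_c^\infty(0,1)$ with $\int h=\pi/2$, and define

$$A=\sum_{j\ge J}A_j,\qquad A_j(t,x)=a_j\,h\Big(\frac{t-t_j}{\tau_j}\Big)\cos\big(q_j\cdot x-\lambda_j^2t\big)\,\frac{k_j}{\lambda_j}.\tag{2.1}$$

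Each term is divergence free, because $k_j\cdot q_j=0$. Since $1/\tau_j\le\lambda_j^2$,

$$|A_j|\le Ca_j,\qquad|\nabla A_j|\le Ca_j\lambda_j,\qquad|\partial_tA_j|\le Ca_j\lambda_j^2 .$$

Consider an increment in space with $|x-y|=r$, or an increment in time with $|t-s|^{1/2}=r$. In both cases $A_j$ changes by at most

$$Ca_j\min\{1,\lambda_jr\}\le C\kappa\,\omega(r),$$

by (1.5). The $A_j$ have disjoint supports in time, so an increment of $A$ involves at most two of them. Taking $\kappa$ small proves (i).

For times less than $T$ the potential is smooth, and we write $U(t,s)$ for its unitary propagator.

**2. A single step.** Consider the free waves

$$\Phi_j(t,x)=e^{i(k_j\cdot x-\lambda_j^2t)},$$

and set

$$g(t)=\frac1{\tau_j}h\Big(\frac{t-t_j}{\tau_j}\Big),\qquad G(t)=\int_{t_j}^tg .$$

We claim that, for $t\in[t_j,t_{j+1}]$,

$$\Big\|U(t,t_j)\Phi_j(t_j)-\cos G(t)\,\Phi_j(t)-i\sin G(t)\,\Phi_{j+1}(t)\Big\|\le\varepsilon_j:=C\,\frac{a_j}{\lambda_j}.\tag{2.2}$$

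Drop the index $j$. For $m\in\mathbb Z$, let

$$E_m(t,x)=\exp\big\{i(k+mq)\cdot x-i(1+m^2)\lambda^2t\big\}.$$

These functions solve the free equation, and $E_0=\Phi_j$, $E_1=\Phi_{j+1}$. Since $k\cdot(k+mq)=\lambda^2$, formula (2.1) gives

$$2A\cdot DE_m=g\,\Big(e^{2im\lambda^2t}E_{m+1}+e^{-2i(m-1)\lambda^2t}E_{m-1}\Big).\tag{2.3}$$

Only the coupling between $E_0$ and $E_1$ has no oscillating factor.

Put $c_0=\cos G$ and $c_1=i\sin G$, so that $ic_0'=-gc_1$ and $ic_1'=-gc_0$. Define

$$W=c_0E_{-1}+c_1E_2,\qquad\Psi=c_0E_0+c_1E_1+\frac g{2\lambda^2}e^{2i\lambda^2t}\,W .$$

By (2.3),

$$\big(i\partial_t-D^2+2A\cdot D\big)(c_0E_0+c_1E_1)=g\,e^{2i\lambda^2t}\,W .$$

This term is cancelled when $i\partial_t$ falls on the factor $e^{2i\lambda^2t}$ in the last term of $\Psi$. What remains is

$$i\partial_t\Psi-(D-A)^2\Psi=\frac{i\,e^{2i\lambda^2t}}{2\lambda^2}\Big((gc_0)'E_{-1}+(gc_1)'E_2\Big)+\frac g{\lambda^2}e^{2i\lambda^2t}A\cdot DW-|A|^2\Psi .$$

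We have $|g|\le Ca\lambda$ and $|g'|\le Ca^2\lambda^2$. Hence the right hand side has $L^2$ norm at most $Ca^2$, and its integral over the step is at most $Ca^2\tau=Ca/\lambda$.

The last term of $\Psi$ has norm at most $Ca/\lambda$ and vanishes at $t=t_j$. Duhamel's formula now yields (2.2).

**3. Joining the steps.** Since $G(t_{j+1})=\pi/2$, estimate (2.2) gives

$$\big\|U(t_{j+1},t_j)\Phi_j(t_j)-i\,\Phi_{j+1}(t_{j+1})\big\|\le\varepsilon_j.\tag{2.4}$$

The numbers $\varepsilon_j$ are summable. For $t<T$, define

$$\psi_n(t)=i^n\,U(t,t_n)\Phi_n(t_n).$$

By unitarity and (2.4), $\|\psi_{n+1}(t)-\psi_n(t)\|\le\varepsilon_n$. Thus $\psi_n$ converges in $L^2$, uniformly for $t<T$, to a solution $\psi$ with

$$\|\psi(t)\|=1,\qquad\quad\|\psi(t)-\psi_n(t)\|\le\sum_{j\ge n}\varepsilon_j .\tag{2.5}$$

By (2.2) and (2.5), for $t\in[t_n,t_{n+1}]$ the distance from $\psi(t)$ to the span of $e^{ik_n\cdot x}$ and $e^{ik_{n+1}\cdot x}$ is at most $2\sum_{j\ge n}\varepsilon_j$. Therefore

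$$\psi(t)\rightharpoonup0\qquad\text{as }t\uparrow T.$$

Extend $\psi$ by zero for $t\ge T$. Each Fourier coefficient is continuous at $T$ and satisfies its equation on both sides of $T$. Hence the extension is a weak solution.

Any weak solution with datum $\bar\psi=\psi(0)$ agrees with $\psi$ for $t<T$, where $A$ is smooth. By weak continuity it vanishes at $T$. It remains zero afterwards, where $A=0$. This proves (ii).

**4. Smooth approximations.** Let $A^n=\sum_{J\le j<n}A_j$. These potentials are smooth, obey the same bounds as $A$, and converge to $A$ uniformly.

The corresponding solution with datum $\bar\psi$ equals $\psi$ up to time $t_n$, and then evolves freely. By (2.5), its value at time $T$ lies within $\sum_{j\ge n}\varepsilon_j$ of $i^n\Phi_n(T)$. These values have norm one and converge weakly to zero. This proves (iii), and completes the proof of Theorem 1. ∎

## 3 - Well posedness under an Osgood condition

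We first show that the norm of any weak solution $\psi$ on an open interval $I$ is a.e. constant. It suffices to prove that, for every real $\chi\in C_c^\infty(I)$,

$$c:=\int\chi\chi'\,\|\psi(t)\|^2\,dt=0.\tag{3.1}$$

Indeed, every real test function is a difference of squares of test functions.

From now on, norms and inner products are those of $L^2(\mathbb R\times\mathbb T^d)$, unless a time is specified. Set

$$\varphi=\chi\psi,\qquad f=|A|^2\varphi+i\chi'\psi .$$

Then

$$(i\partial_t-D^2)\varphi=-2D\cdot(A\varphi)+f,\qquad\quad\operatorname{Im}\langle f,\varphi\rangle=c.\tag{3.2}$$

**1. Frequency cutoffs.** Let $(\tau,\xi)$ be the variables dual to $(t,x)$. Define

$$N=|\xi|,\quad\omega=\omega_1\quad\text{in case (A2)},\qquad\quad N=|\tau|^{1/2},\quad\omega=\omega_2\quad\text{in case (A3)}.$$

In both cases $N$ is subadditive. Fix a smooth function $\sigma:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $S_j$ be the Fourier multiplier $\sigma(2^{-j}N)$, and write $w_j=\omega(2^{-j})$.

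The operator $S_j$ is convolution with a rescaled Schwartz kernel of integral one. It acts in $x$ at scale $2^{-j}$, or in $t$ at scale $4^{-j}$. By (1.5) we have $\omega(\rho r)\le(1+\rho)\,\omega(r)$. Thus (A2), respectively (A3), implies

$$\|A-S_jA\|_{L^\infty}\le Cw_j,\qquad\quad\|S_j(Av)-A\,S_jv\|\le Cw_j\|v\|.\tag{3.3}$$

For $u,v,Dv\in L^2$, define

$$B(u,v)=\langle Au,Dv\rangle .$$

If also $Du\in L^2$, the condition $\operatorname{div}A=0$ gives

$$B(u,v)=\overline{B(v,u)}.\tag{3.4}$$

Suppose that $u$ has spectrum in $\{N\ge2^m\}$ and $v$ has spectrum in $\{N\le2^{m-2}\}$. Then $(S_{m-3}A)\cdot Dv$ has spectrum in $\{N\le2^{m-1}\}$, and is orthogonal to $u$. Hence (3.3) gives

$$|B(u,v)|\le Cw_m\|u\|\,\|Dv\|.\tag{3.5}$$

**2. Dyadic pieces.** For any $u\in L^2$, write $u_0=S_0u$ and $u_k=(S_k-S_{k-1})u$ for $k\ge1$. The numbers

$$b_k=\|\varphi_k\|+\|(A\varphi)_k\|+\|f_k\|$$

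are square summable. We claim that

$$\|D\varphi_k\|\le C\,2^kb_k.\tag{3.6}$$

In case (A2) this is immediate. In case (A3), the spectrum of $\varphi_k$ lies in $|\tau|\le4^{k+1}$. The frequencies $|\xi|\le2^{k+2}$ contribute at most $2^{k+2}\|\varphi_k\|$. For $|\xi|>2^{k+2}$, equation (3.2) gives

$$\tfrac12|\xi|^2\,|\widehat{\varphi_k}|\le2|\xi|\,\big|\widehat{(A\varphi)_k}\big|+|\widehat{f_k}| .$$

Dividing by $|\xi|$ proves (3.6). In particular, $DS_j\varphi\in L^2$.

**3. The flux of mass.** Take the Fourier transform of (3.2), multiply by $\sigma(2^{-j}N)\overline{\widehat\varphi}$, and integrate. The right hand side is integrable, by (3.6), and the left hand side is real. Therefore

$$\Pi_j:=\operatorname{Im}B(\varphi,S_j\varphi)=\tfrac12\operatorname{Im}\langle f,S_j\varphi\rangle\ \longrightarrow\ \frac c2\qquad\text{as }j\to\infty.\tag{3.7}$$

For $j\ge3$, split

$$\varphi=u+v+\sum_{l\ge j+4}\varphi_l,\qquad u=S_{j-3}\varphi,\qquad v=\sum_{k=j-2}^{j+3}\varphi_k .$$

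Then $S_j\varphi=u+S_jv$. By (3.4),

$$\operatorname{Im}B(u,u)=0,\qquad\operatorname{Im}B(u,S_jv)=-\operatorname{Im}B(S_jv,u).$$

Consequently,

$$\Pi_j=\operatorname{Im}B\big((1-S_j)v,\,u\big)+\operatorname{Im}B(v,S_jv)+\sum_{l\ge j+4}\operatorname{Im}B(\varphi_l,S_j\varphi).\tag{3.8}$$

We estimate the three terms in turn.

- By (3.5) with $m=j$, the first is bounded by $Cw_j\|v\|\,\|Du\|$.

- For the second, (3.4) gives
$$2i\operatorname{Im}B(v,S_jv)=\big\langle S_j(Av)-A\,S_jv,\ Dv\big\rangle .$$
By (3.3), this is bounded by $Cw_j\|v\|\,\|Dv\|$.

- For the third, use (3.5) with $m=l-1$, together with $w_l\le2^{-\gamma(l-j)}w_j$. The sum is bounded by
$$Cw_j\,\|DS_j\varphi\|\sum_{l\ge j+4}2^{-\gamma(l-j)}b_l .$$

Now set

$$d_j=\sum_{k\ge0}2^{-\gamma|j-k|}b_k .$$

By Young's inequality, $\sum d_j^2<\infty$. Moreover $\|v\|\le Cd_j$. Since $\gamma\le1$, (3.6) gives

$$\|Du\|+\|Dv\|+\|DS_j\varphi\|\le C\,2^jd_j .$$

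Inserting these bounds in (3.8), we obtain

$$|\Pi_j|\le C\,2^jw_j\,d_j^2.\tag{3.9}$$

If $c\ne0$, then (3.7) and (3.9) imply $2^{-j}/w_j\le Cd_j^2$ for all large $j$. Hence

$$\int_0^1\frac{dr}{\omega(r)}\le\sum_{j\ge1}\frac{2^{-j}}{w_j}<\infty .$$

This contradicts the Osgood condition, and proves (3.1).

**4. Conclusion.** Let $\psi$ be a weak solution for $t\ge s$, with $\psi(s)=0$. Its extension by zero to $t<s$ is still a weak solution. Its norm is a.e. constant, so $\psi=0$. The same argument applies backward in time, and uniqueness follows by linearity.

The solution operators therefore satisfy $U(s,t)U(t,s)=I$. Both factors are contractions, by (1.4), so they are unitary. Weak continuity and constancy of the norm imply strong continuity.

Finally, let $\psi^n$ be solutions corresponding to $A^n$, as in the statement. By Ascoli's theorem, every subsequence has a further subsequence converging weakly in $L^2(\mathbb T^d)$ at every time. The potentials converge in $L^2_{\rm loc}$, so the limit solves (1.2)-(1.3) and equals $\psi$. Since

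$$\|\psi^n(t)\|\le\|\bar\psi\|=\|\psi(t)\|,$$

the convergence is strong. This completes the proof of Theorem 2. ∎

## 4 - Concluding remarks

**1.** Requiring conservation of mass at almost every time does not restore uniqueness. Take the potential (2.1) for $t\le T$, and continue it by $A(t)=-A(2T-t)$ for $t>T$. It still satisfies (A1)-(A3). For every complex $z$ with $|z|=1$, the function

$$\psi^z(t)=\begin{cases}\psi(t)&\text{if }t\le T,\\[2pt] z\,\overline{\psi(2T-t)}&\text{if }t>T\end{cases}$$

is a weak solution. All these solutions have the same initial data, and have norm one at every time $t\ne T$.

**2.** The construction also applies to the principal part. Consider $i\partial_t\psi=D\cdot\big((1+\mu)D\psi\big)$, where on the $j$-th step

$$\mu=-2a_j\,h\Big(\frac{t-t_j}{\tau_j}\Big)\cos(q_j\cdot x-\lambda_j^2t),\qquad a_j=j^2\lambda_j^{-2},\qquad\tau_j=j^{-2}.$$

The analogue of (2.3), for $-D\cdot(\mu DE_m)$, has its two terms multiplied by $1+m(m+1)$ and $1+m(m-1)$, respectively. With $W=c_0E_{-1}+3c_1E_2$, the same computation gives (2.2) with $\varepsilon_j=Ca_j$. A solution again vanishes in finite time. The coefficient is of class $C^{1,\theta}$ in space and $C^\theta$ in time for every $\theta<1$. So for second order coefficients, Lipschitz continuity in time cannot be relaxed to any Hölder condition.

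**3.** The uniqueness proof of Section 3 applies without change on $\mathbb R^d$. It also allows a bounded real scalar potential, which only modifies $f$. Our counterexample, however, relies on plane waves being square integrable. We do not know whether the temporal threshold in Theorem 2 remains sharp on $\mathbb R^d$.
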